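# A comparison principle between speeds of climate change in arbitrary landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fisher–KPP equation
$$u_t-\nabla\cdot\big(A(ct,x)\nabla u\big)=f(ct,x,u),\qquad t>0,\ x\in\Omega\subset\mathbb R^N,$$
in which a climate scenario unfolds at speed $c$ over a landscape that does not move. The coefficients are only bounded and measurable in time and space, so there is no moving frame and no Liouville transformation. We show that different speeds can nevertheless be compared. If $c'<c$ and the region ahead of the climate envelope is globally unfavorable, then $u_c\le C\,u_{c'}^{\,c'/c}$ in local $L^2$ norm along the envelope, uniformly over the scenario. With no condition at infinity, there is a single critical speed. We also find a measure of the size of a forced wave that is monotone in $c$. For logistic growth it is $\int U^3$, and no other exponent $r\ge1$ has this property. In stationary ergodic landscapes, without any mixing assumption, the stationary forced wave is unique and attracting for all but countably many subcritical speeds. These results rest on one identity for two solutions, from which the environment drops out.

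## 1. Introduction and main results

### 1.1 Introduction and definitions

Potapov and Lewis [PL] and Berestycki, Diekmann, Nagelkerke and Zegeling [BDNZ] modelled a shifting climate by translating the growth law at speed $c$. For a single species this gives
$$u_t-\Delta u=f(x-cte_1,u).\tag{1.1}$$
Berestycki and Rossi [BR] treated the whole space and cylinders. Vo [V] treated mixed environments, whose favorable pockets extend to infinity. In these frameworks the species persists if and only if $\lambda_0+c^2/4<0$, where $\lambda_0$ is the generalized principal eigenvalue of $-\Delta-f_s(x,0)$. This follows from passing to the moving frame and applying the Liouville transformation. For half-infinite habitats and later developments, see [BF], [FPZ], [LWY].

In (1.1) the whole environment travels with the climate. Soil, relief and obstacles, however, stay where they are, and their interaction with warming is a central concern in ecology [T]. Once they are included, no frame makes the problem autonomous. It is then unclear whether a critical speed exists: could a species that is left behind by a slow change keep pace with a faster one?

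The closest result known to us is due to Liu, Lou, Peng and Zhou [LLPZ]. Proving a conjecture of Hutson, Mischaikow and Poláčik, they showed that the principal eigenvalue of a time-periodic operator on a bounded domain is monotone in the frequency. Allwright [Al] extended this to periodically moving domains. These results are linear and periodic. Without periodicity, a spectral theory is available on bounded domains [BNR], [LLW], and the authors of [BNR] point out that most of their results are open on unbounded ones.

A second question concerns the size of a surviving population. It was observed in [BDNZ] that the total population can either increase or decrease under a moving climate. To our knowledge, no measure of size was known to be monotone in $c$, even for (1.1) on the line.

We answer both questions by working directly with two solutions $u,v$ of speeds $c>c'$ and the function
$$z=u^{\frac{c}{c-c'}}\,v^{-\frac{c'}{c-c'}}.$$
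The linear growth rate cancels in the evolution of $z^2$. The remaining terms give the weighted $L^2$ estimates of a heat equation without potential. The integration by parts is of Picone type, as in [BO], and the exponential weights are those of Aronson [Ar]. Monotone quantities built from homogeneous functions of heat solutions are studied in [BB].

We now fix the setting. Let $\Omega\subset\mathbb R^N$ be any nonempty open set, with the Neumann condition ($\mathcal V=H^1(\Omega)$) or the Dirichlet condition ($\mathcal V=H^1_0(\Omega)$). We call $\tau=ct$ the *stage* of the scenario. In this variable the equation reads
$$c\,\partial_\tau u-\nabla\cdot\big(A(\tau,x)\nabla u\big)=f(\tau,x,u),\qquad x\in\Omega.\tag{$E_c$}$$
Solutions are weak (see the Appendix), and space integrals are over $\Omega$.

We also fix a $1$-Lipschitz function $T:\mathbb R^N\to\mathbb R$, the thermal coordinate. At stage $\tau$, the isotherm that the species has to follow is $\{T=\tau\}$. Flat terrain corresponds to $T(x)=x_1$.

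### 1.2 Hypotheses and main results

#### 1.2.1 The arbitrary environment

The matrix $A$ is measurable and symmetric, with $\Lambda^{-1}I\le A\le\Lambda I$. We write $|\xi|_A^2=A\xi\cdot\xi$. The reaction $f(\tau,x,s)=s\,g(\tau,x,s)$ is measurable in $(\tau,x)$ and uniformly Lipschitz in $s\in[0,S]$, with $|g|\le M$. Setting $a=g(\cdot,\cdot,0)$, we always assume
$$f(\tau,x,S)\le0,\qquad g(\tau,x,s)\le a(\tau,x),\qquad g(\cdot,\cdot,s)\to a\ \text{ uniformly as }s\to0.\tag{1.2}$$
Solutions of $(E_c)$ take values in $[0,S]$. We denote by $u_c$ the solution with datum $u_0$ at stage $0$. The datum is *admissible* if it vanishes on $\{T>R_0\}$ for some $R_0$.

A *forced wave* is a nonzero solution defined for all $\tau\in\mathbb R$. As $\tau_0\to-\infty$, the solutions starting from the constant $S$ at stage $\tau_0$ decrease to an entire solution $U_c$. It dominates every forced wave, so a forced wave exists if and only if $U_c\not\equiv0$.

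We say that the environment is *globally unfavorable outside* the sets $K_\tau$ if there are $m,M_0>0$ such that, for a.e. $\tau$ and all $w\in\mathcal V$,
$$\int\big(|\nabla w|_A^2-a\,w^2\big)\ \ge\ m\int w^2-M_0\int_{K_\tau}w^2.\tag{1.3}$$
We use this condition in two forms, for some $L>0$:

- **(U1)** Condition (1.3) holds with $K_\tau=\{T<\tau+L\}$.
- **(U2)** Condition (1.3) holds with $K_\tau=\{|T-\tau|<L\}$.

Clearly (U2) implies (U1), and (U1) requires nothing behind the envelope. Both allow $a$ to change sign at infinity. The spectral condition of [V] for cylinders gives (U2).

Statements in the sup norm use one more hypothesis:

- **(R)** In the Neumann case, $\Omega$ is $\mathbb R^N$ or is uniformly Lipschitz.

#### 1.2.2 The comparison between speeds and the critical speed

Our main result is the following.

**Theorem 1.1.** *Assume (U1), and let $0<c'<c$ and $R>0$. Let $(u,v)$ be either the pair $(u_c,u_{c'})$ with a common admissible datum, for $\tau\ge0$, or the pair $(U_c,U_{c'})$, for $\tau\in\mathbb R$. There is a constant $C$ such that*
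$$\|u(\tau)\|_{L^2(E)}\le C\,\|v(\tau)\|_{L^2(E)}^{\,c'/c}\tag{1.4}$$
*for every $\tau$, every $x_0$ with $T(x_0)\ge\tau-R$, and every measurable $E\subset\Omega\cap B_1(x_0)$.*

Thus, wherever and whenever the population is present along the envelope, it is also present under every slower change. This applies to persistence at all stages, along a sequence of stages, along a prescribed route, or across the whole envelope. Each of these notions therefore has a single threshold speed, though we do not claim that the thresholds coincide. The exponent $c'/c$ is optimal (Section 4.1).

**Corollary 1.2.** *Under (U1) there is $c^\sharp\in[0,\infty)$ such that forced waves exist for $c<c^\sharp$ and do not exist for $c>c^\sharp$.*

The next result needs no hypothesis at infinity. We say that $u$ is *left behind* if, for every $R>0$,
$$\|u(\tau)\|_{L^\infty(\Omega\cap\{T\ge\tau-R\})}\to0\qquad\text{as }\tau\to\infty.$$

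**Theorem 1.3.** *Assume (R) and let $u_0$ be admissible. There is $c^*\in[0,2\sqrt{\Lambda M}]$ such that $u_c$ is left behind for every $c>c^*$ and for no $c<c^*$. The speed $c^*$ depends on $f$ only through $a$.*

Under (U2), the linearized equation locates $c^*$. Let $w_c$ solve $(E_c)$ with $f$ replaced by $as$ and with datum $u_0$. Its growth rate per unit time along the envelope is
$$\gamma(c)=\sup_{R>0}\ \limsup_{\tau\to\infty}\ \frac c\tau\,\log\sup_{T(x_0)\ge\tau-R}\|w_c(\tau)\|_{L^2(\Omega\cap B_1(x_0))}.$$

**Theorem 1.4.** *Assume (R) and (U2), and let $u_0$ be admissible.*

*(i) If $c>c^*$, then $\|u_c(\tau)\|_{L^\infty(\Omega)}\to0$ and $\gamma(c)\le-\dfrac{c^2-c^{*2}}{4\Lambda}$.*

*(ii) If $c<c^*$, then $\limsup_{\tau\to\infty}\|u_c(\tau)\|_{L^\infty(\Omega)}>0$ and $\gamma(c)\ge\dfrac{c^{*2}-c^2}{4\Lambda}$.*

These bounds replace the formula $\gamma(c)=-\lambda_0-c^2/4$ of the model (1.1), where they are equalities when $\lambda_0<0$.

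#### 1.2.3 The size of the population

From now until the end of the Introduction, we assume in addition that
$$s\mapsto g(\tau,x,s)\ \text{ is nonincreasing.}\tag{1.5}$$
Set
$$F(\tau,x,s)=\int_0^sf(\tau,x,\rho)\,d\rho,\qquad \Psi=2F-sf\ge0,\qquad \mathcal E(\tau,w)=\int\Big(\tfrac12|\nabla w|_A^2-F(\tau,x,w)\Big).$$
For logistic growth, $g=a-bs$, one has $\Psi=bs^3/3$.

**Theorem 1.5.** *Assume (1.5), and let $u_0\in L^2(\Omega)$ with $0\le u_0\le S$. For every $\tau>0$, the quantity*
$$\frac c2\Big(\|u_c(\tau)\|_{L^2}^2-\|u_0\|_{L^2}^2\Big)+\int_0^\tau\!\!\int\Psi(\sigma,x,u_c)\,dx\,d\sigma=-2\int_0^\tau\mathcal E(\sigma,u_c(\sigma))\,d\sigma\tag{1.6}$$
*is a nonincreasing function of $c$.*

#### 1.2.4 The stationary random environment

Take $T(x)=x_1$. Let $Y$ be a subspace of $\mathbb R^N$ containing $e_1$, with $\Omega+Y=\Omega$, and let $x^\perp$ be the projection of $x$ on $Y^\perp$. Let $(\pi_h)_{h\in Y}$ be a measurable, measure-preserving, ergodic action on a probability space. We call a random field $\phi$ *stationary* if
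$$\phi(\tau+h_1,x+h;\omega)=\phi(\tau,x;\pi_h\omega)\qquad\text{for all }h\in Y.$$
We assume that $A$ and $g$ are jointly measurable and stationary. We also assume that (1.2), (1.5) and (1.3) hold uniformly in $\omega$, with
$$K_\tau=\{|x_1-\tau|+|x^\perp|<L\}.\tag{1.7}$$

The case $Y=\mathbb R^N$ describes an infinite climate band sweeping over a periodic, almost periodic or random landscape. The case $Y=\mathbb Re_1$ describes a bounded envelope. With a trivial probability space, it contains the autonomous models of [BDNZ], [BR] and [V] with an envelope that is bounded, or a bounded part of a cylinder.

The wave $U_c$ is stationary. For a stationary entire solution $V$, the mean $\mathbb E\,\Psi(\tau,x,V(\tau,x))$ is a function $\Phi_V(\tau-x_1,x^\perp)$. We put
$$\mathcal M[V]=\int_{\mathbb R\times(\Omega\cap Y^\perp)}\Phi_V,\qquad \mathcal M(c)=\mathcal M[U_c].$$

**Theorem 1.6.** *The speed $c^\sharp$ is deterministic, and $\mathcal M$ is finite and nonincreasing. If $g$ is strictly decreasing in $s$, then $\mathcal M$ is strictly decreasing on $(0,c^\sharp)$.*

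In particular, for the classical problem $\Delta U+c\,\partial_1U+a(x)U-U^2=0$, the integral $\int U_c^3$ decreases strictly with the speed until extinction. Proposition 4.1 shows that this fails for every other exponent $r\ge1$. The same integral is known to be monotone in the diffusion rate when there is no drift [LL, Lemma 4.1].

**Theorem 1.7.** *Let $\Omega=\mathbb R^N$ and let $g$ be strictly decreasing in $s$. Let $c\in(0,c^\sharp)$ be a point where $\mathcal M$ is right-continuous; this excludes at most countably many speeds. Then $U_c$ is the only stationary forced wave. Moreover, if $0<\inf u_0\le u_0\le S$, then for every $R>0$*
$$\mathbb E\,\|u_c(\tau)-U_c(\tau)\|_{L^\infty(B_R(\tau e_1))}\to0\qquad\text{as }\tau\to\infty.\tag{1.8}$$
*For $c>c^\sharp$, (1.8) holds with $U_c=0$.*

Our theorems say nothing at the threshold speeds themselves. They do not cover Allee effects, or seasons whose period is independent of $c$. We do not know whether the exceptional set in Theorem 1.7 can be nonempty.

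**Organization of the paper.** Section 2 contains the key estimate and the proofs of the results of Section 1.2.2. Section 3 proves Theorems 1.5–1.7. Section 4 discusses optimality and gives two applications. The Appendix collects the standard facts that we use.

## 2. The arbitrary environment

### 2.1 An illustration

Let $A=I$, let $\mu$ be any bounded function describing the landscape, and take
$$f(\tau,x,s)=s\big(\rho(T(x)-\tau)+\mu(x)-s\big),$$
where $\rho=\rho_+$ on $(-L,L)$ and $\rho=\rho_-<\rho_+$ elsewhere. Let $\lambda_\mu$ be the bottom of the spectrum of $-\Delta-\mu$ in $\Omega$. If $\rho_-<\lambda_\mu$, then (U2) holds with $m=\lambda_\mu-\rho_-$ and $M_0=\rho_+-\rho_-$. The pockets where $\rho_-+\mu>0$ may extend to infinity in every direction.

Waves of different speeds are not ordered, even when $\Omega=\mathbb R$, $T(x)=x$, $\mu=0$ and $\rho_-=-1$. In that case a wave decays at rate $(\sqrt{c^2+4}-c)/2$ behind the envelope and at rate $(\sqrt{c^2+4}+c)/2$ ahead of it. Hence any two of them cross.

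To see what can be compared, ignore dispersal and saturation. Then $c\,\partial_\tau\log u=a=c'\partial_\tau\log v$, so $u^c/v^{c'}$ does not feel the environment. The function $z$ is the power of this ratio that is homogeneous of degree one.

### 2.2 Exponential decay

For $\nu>0$ and $x_0\in\mathbb R^N$, set $\psi(x)=e^{-\nu|x-x_0|}$. Constants $C$ do not depend on $x_0$, on $\tau$, or on the initial stage. For $0<\nu'<\nu$,
$$\int_K\psi\le Ce^{-\nu'\operatorname{dist}(x_0,K)},\qquad\text{and in particular}\qquad\int_{\{T\le r\}}\psi\le Ce^{\nu'(r-T(x_0))}.\tag{2.1}$$

Let $u\ge0$ be a bounded solution of $c\,\partial_\tau u-\nabla\cdot(A\nabla u)=pu$, with $p$ bounded, and let $I(\tau)=\int u^2\psi$. Testing with $u\psi$ and writing $w=u\sqrt\psi$ gives
$$\frac c2I'\le-\int\big(|\nabla w|_A^2-pw^2\big)+\frac{\Lambda\nu^2}4I.\tag{2.2}$$
If $p\le M$, it follows that
$$I(\tau)\le I(\tau_0)\exp\Big(\frac2c\Big(M+\frac{\Lambda\nu^2}4\Big)(\tau-\tau_0)\Big).\tag{2.3}$$
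If (1.3) holds, $p\le a$ and $\nu\le\nu_0:=\sqrt{2m/\Lambda}$, it follows that
$$cI'\le-mI+2M_0\int_{K_\tau}u^2\psi.\tag{2.4}$$

**Lemma 2.1.** *Assume (U1) and $\nu\le\nu_0$. Let $u=u_c$ with an admissible datum and $\tau\ge0$, or let $u=U_c$ and $\tau\in\mathbb R$. Then*
$$\int u^2(\tau)\,\psi\le Ce^{\nu(\tau-T(x_0))/2}.$$

*Proof.* By (2.4) and (2.1),
$$I(\tau)\le e^{-m(\tau-\tau_0)/c}I(\tau_0)+C\int_{\tau_0}^\tau e^{\nu(\sigma-T(x_0))/2}\,d\sigma.$$
For $u_c$, take $\tau_0=0$ and use $I(0)\le Ce^{-\nu T(x_0)/2}$. For $U_c$, the function $I$ is bounded, and we let $\tau_0\to-\infty$. ∎

### 2.3 The key estimate

Given $0<c'<c$, set
$$\alpha=\frac c{c-c'},\qquad\beta=\frac{c'}{c-c'}=\alpha-1,\qquad\theta=\frac{c'}c,\qquad\kappa=\frac{\Lambda\nu^2}{2(c+c')}.$$
For $u,v\ge0$, let $z=u^\alpha v^{-\beta}$, with $z=0$ where $u=0$ and $z=\infty$ where $v=0<u$. Let $Z(\tau)=\int z^2\psi$.

**Proposition 2.2.** *Let $u,v\ge0$ be bounded solutions on $[\tau_0,\tau_1]$ of*
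$$c\,\partial_\tau u-\nabla\cdot(A\nabla u)=pu,\qquad c'\partial_\tau v-\nabla\cdot(A\nabla v)=qv,$$
*with $p,q$ bounded. If $Z(\tau_0)<\infty$, then $Z$ is bounded on $[\tau_0,\tau_1]$, and for every $k\in\mathbb R$*
$$e^{-k\tau}Z(\tau)\le e^{-k\tau_0}Z(\tau_0)+\int_{\tau_0}^\tau e^{-k\sigma}\int\Big(\frac{2(p-q)}{c-c'}+\kappa-k\Big)z^2\psi\,dx\,d\sigma.\tag{2.5}$$

*Proof.* For $\varepsilon>0$, let $v_\varepsilon=v+\varepsilon e^{\|q\|_\infty(\tau-\tau_0)/c'}$. Then
$$c'\partial_\tau v_\varepsilon-\nabla\cdot(A\nabla v_\varepsilon)\ge qv_\varepsilon.$$
Define $z_\varepsilon$ and $Z_\varepsilon$ with $v_\varepsilon$ in place of $v$. Since $\alpha(c-c')=c$ and $\beta(c-c')=c'$,
$$\frac{c-c'}2\,\partial_\tau z_\varepsilon^2=z_\varepsilon^2\Big(\frac{c\,\partial_\tau u}u-\frac{c'\partial_\tau v_\varepsilon}{v_\varepsilon}\Big).$$
We test the equation for $u$ with $z_\varepsilon^2\psi/u$ and the inequality for $v_\varepsilon$ with $z_\varepsilon^2\psi/v_\varepsilon$, and subtract. This is justified in the Appendix. We obtain
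$$\frac{c-c'}2Z_\varepsilon'\le\int(p-q)z_\varepsilon^2\psi-\int J,\qquad J=A\nabla u\cdot\nabla\frac{z_\varepsilon^2\psi}u-A\nabla v_\varepsilon\cdot\nabla\frac{z_\varepsilon^2\psi}{v_\varepsilon}.$$

On $\{u=0\}$ we have $J=0$ a.e. Elsewhere, put $P=\nabla u/u$ and $Q=\nabla v_\varepsilon/v_\varepsilon$. Because $2\alpha-1=2\beta+1=\alpha+\beta$,
$$\begin{aligned}
\frac{J}{z_\varepsilon^2\psi}&=AP\cdot\big((2\alpha-1)P-2\beta Q\big)-AQ\cdot\big(2\alpha P-(2\beta+1)Q\big)+A(P-Q)\cdot\nabla\log\psi\\
&=(\alpha+\beta)\,|P-Q|_A^2+A(P-Q)\cdot\nabla\log\psi\ \ge\ -\frac{\Lambda\nu^2}{4(\alpha+\beta)}.
\end{aligned}$$
As $(\alpha+\beta)(c-c')=c+c'$, we conclude that
$$Z_\varepsilon'\le\kappa Z_\varepsilon+\frac2{c-c'}\int(p-q)z_\varepsilon^2\psi.$$
This gives (2.5) for $z_\varepsilon$. Since $Z_\varepsilon(\tau_0)\le Z(\tau_0)$, Gronwall's lemma bounds $Z_\varepsilon$ uniformly in $\varepsilon$. Finally $z_\varepsilon\uparrow z$ as $\varepsilon\downarrow0$, so $Z$ is bounded and (2.5) follows by dominated convergence. ∎

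When $Z(\tau)<\infty$, we have $u=z^{1-\theta}v^\theta$ a.e. Hölder's inequality then gives, for $E\subset\Omega\cap B_1(x_0)$,
$$\|u(\tau)\|_{L^2(E)}\le\big(e^\nu Z(\tau)\big)^{(1-\theta)/2}\,\|v(\tau)\|_{L^2(E)}^\theta.\tag{2.6}$$

The next lemma handles the nonlinearity. Where $v$ is small, $p-q$ is at most a small constant. Where $v$ is not small, $z$ is bounded.

**Lemma 2.3.** *Let $u,v$ solve $(E_c)$ and $(E_{c'})$ for $\tau\ge\tau_0$, possibly with two different reactions having the same $a$. Suppose $u(\tau_0)\le v(\tau_0)$, and let $\nu\le\nu_1:=(c+c')/(4\Lambda)$. There is $\eta>0$, independent of the two solutions, with the following property. If*
$$\int u^2(\tau_0)\psi\le C_0e^{\nu(\tau_0-T(x_0))/2}\quad\text{and}\quad\int_{\{v(\tau)>\eta\}}u^2(\tau)\psi\le C_0e^{\nu(\tau-T(x_0))/2}\ \text{ for }\tau\ge\tau_0,\tag{2.7}$$
*then $Z(\tau)\le CC_0\,e^{\nu(\tau-T(x_0))/2}$ for $\tau\ge\tau_0$.*

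*Proof.* Let $p,q$ be the per capita growth rates of $u,v$. We have $p\le a$, $\kappa\le\nu/8$ and $z(\tau_0)\le u(\tau_0)$. By (1.2), choose $\eta$ such that $a-q\le(c-c')\nu/16$ on $\{v\le\eta\}$.

Apply (2.5) with $k=\nu/4$. The integrand is nonpositive on $\{v\le\eta\}$. On $\{v>\eta\}$ we have $z^2\le(S/\eta)^{2\beta}u^2$. Hence
$$Z(\tau)\le C_0e^{\nu(\tau-\tau_0)/4}e^{\nu(\tau_0-T(x_0))/2}+CC_0\int_{\tau_0}^\tau e^{\nu(\tau-\sigma)/4}e^{\nu(\sigma-T(x_0))/2}\,d\sigma,$$
which is at most $CC_0e^{\nu(\tau-T(x_0))/2}$. ∎

### 2.4 Proofs of the results of Section 1.2.2

*Proof of Theorem 1.1.* Fix $\nu\le\min(\nu_0,\nu_1)$. For the pair $(u_c,u_{c'})$, Lemma 2.1 gives (2.7) with $\tau_0=0$. By Lemma 2.3,
$$Z(\tau)\le Ce^{\nu(\tau-T(x_0))/2}.\tag{2.8}$$
For $u=U_c$, let $v$ first be the solution of $(E_{c'})$ starting from $S$ at stage $\tau_0$. The same lemmas give (2.8), with $C$ independent of $\tau_0$. As $\tau_0\to-\infty$ we have $v\downarrow U_{c'}$, so (2.8) holds for $(U_c,U_{c'})$ by monotone convergence. In both cases, (2.6) and (2.8) imply (1.4). ∎

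*Proof of Corollary 1.2.* If $U_c\not\equiv0$, then (1.4), with $R$ large enough, shows that $U_{c'}\not\equiv0$ for all $c'<c$.

It remains to exclude large speeds. Take $\nu=\nu_0$, which does not depend on $c$. Lemma 2.1 and (2.3) give
$$\int U_c^2(\tau)\psi\le C\exp\Big(\frac2c\Big(M+\frac{\Lambda\nu^2}4\Big)(\tau-\tau_0)+\frac\nu2\big(\tau_0-T(x_0)\big)\Big).$$
If $c$ is large, the right side tends to $0$ as $\tau_0\to-\infty$. ∎

*Proof of Theorem 1.3.* Suppose that $v=u_{c'}$ is left behind. Let $c>c'$ and $u=u_c$, where the two reactions may differ but have the same $a$. Fix $\nu=\nu_1$ and take $\eta$ from Lemma 2.3.

There is $\tau_1$ such that $v(\tau)\le\eta$ on $\{T\ge\tau\}$ for all $\tau\ge\tau_1$. For these $\tau$, the second bound in (2.7) follows from (2.1). For $0\le\tau\le\tau_1$, both bounds follow from (2.3) and $I(0)\le Ce^{-\nu T(x_0)/2}$.

Thus (2.8) holds, and hence so does (1.4), for every $R$. By the local bound (5.1), $u$ is left behind.

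Consequently, the speeds at which the population is left behind form a half-line. Its infimum $c^*$ is the same for any two reactions with the same $a$.

Finally, let $c>2\sqrt{\Lambda M}$ and $\nu=c/\Lambda$. For $T(x_0)\ge\tau-R$ and $0<\nu'<\nu$, (2.3) and (2.1) give
$$I(\tau)\le C\exp\Big(\Big(\frac{2M}c+\frac c{2\Lambda}-\nu'\Big)\tau\Big).$$
The exponent is negative when $\nu'$ is close to $\nu$. By (5.1), $u_c$ is left behind. ∎

*Proof of Theorem 1.4.* If $c>c^*$, the last term of (2.4) tends to $0$ uniformly in $x_0$. Hence $\sup_{x_0}I(\tau)\to0$, and (5.1) gives $\|u_c(\tau)\|_\infty\to0$. If $c<c^*$, then $u_c$ is not left behind, so $\|u_c(\tau)\|_\infty$ does not tend to $0$.

We turn to the growth rates. Let $c'<c$ and $\nu=(c+c')/\Lambda$, so that $\kappa=\nu/2$. Take $u=w_c$, for which $p=a$. Let $v$ be a solution of speed $c'$ and datum $u_0$ whose potential $q$ satisfies $\|a(\tau)-q(\tau)\|_\infty\to0$.

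Given a small $\varepsilon>0$, apply (2.5) with $k$ large on an initial interval, and with $k=\kappa+\varepsilon$ afterwards. Using (2.1), for $T(x_0)\ge\tau-R$ we get
$$Z(\tau)\le Ce^{(\nu/2+\varepsilon)\tau}\int u_0^2\psi\le Ce^{-(\nu/2-2\varepsilon)\tau}.$$
Insert this in (2.6), and note that $c\theta=c'$ and $c(1-\theta)\nu/4=(c^2-c'^2)/(4\Lambda)$. This yields
$$\gamma(c)\le\gamma[v]-\frac{c^2-c'^2}{4\Lambda},\tag{2.9}$$
where $\gamma[v]$ is defined like $\gamma(c')$, with $v$ in place of $w_{c'}$.

For (i), take $c'\in(c^*,c)$ and $v=u_{c'}$. This choice is allowed because $v\to0$ uniformly, and $\gamma[v]\le0$ because $v$ is bounded. Then let $c'\downarrow c^*$.

For (ii), take $c''\in(c,c^*)$. The solution $u_{c''}\le w_{c''}$ is not left behind, so $\gamma(c'')\ge0$ by (5.1). Applying (2.9) to the pair $(w_{c''},w_c)$ gives $\gamma(c)\ge(c''^2-c^2)/(4\Lambda)$. Then let $c''\uparrow c^*$. ∎

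## 3. The size of the population and the stationary random environment

We assume (1.5) throughout this section and omit the arguments $(\tau,x)$.

### 3.1 Proof of Theorem 1.5

For $s,s'\in[0,S]$, set
$$D(s,s')=2\int_{s'}^s\rho\,\big(g(s')-g(\rho)\big)\,d\rho\ \ge0.$$
The function $z=u^\alpha v^{-\beta}$ satisfies $z\ge u$ where $u\ge v$, and $z\le u$ where $u\le v$. Therefore, wherever $z$ is finite,
$$z^2\big(g(u)-g(v)\big)\le u^2\big(g(u)-g(v)\big)=\Psi(v)-\Psi(u)-D(u,v).\tag{3.1}$$
The equality follows from $\Psi(s)=2\int_0^s\rho g(\rho)\,d\rho-s^2g(s)$.

We note that $\Psi(s)\le2Ms^2$ and $D(s,s')\le2M\max(s,s')^2$. If $g$ is strictly decreasing, then $D(s,s')>0$ for $s\ne s'$, and the equality in (3.1) shows that $\Psi$ is strictly increasing.

Let $u=u_c$ and $v=u_{c'}$, so that $z(0)=u_0$. Taking $k$ large in (2.5) bounds $Z$ on $[0,\tau]$, uniformly as $\nu\to0$. Hence $z\in L^\infty(0,\tau;L^2)$. We may therefore take $k=0$ in (2.5) and let $\nu\to0$. With (3.1), this gives
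$$\frac{c-c'}2\Big(\|z(\tau)\|_{L^2}^2-\|u_0\|_{L^2}^2\Big)\le\int_0^\tau\!\!\int\big(\Psi(v)-\Psi(u)\big).$$
By Young's inequality, $u^2\le(1-\theta)z^2+\theta v^2$, that is, $(c-c')z^2\ge cu^2-c'v^2$. So the left side of (1.6) is nonincreasing in $c$. The equality in (1.6) is obtained by testing $(E_c)$ with $u_c$. ∎

### 3.2 Proof of Theorem 1.6

Condition (1.7) implies (U1), so Corollary 1.2 applies for each $\omega$. The random variable $c^\sharp$ is invariant under $\pi$, hence a.s. constant.

Integrating (2.4) from $-\infty$ and using (2.1), we find $\delta_0>0$ such that
$$\int_{B_1(x_0)}U_c^2(\tau)\le C\exp\big(-\delta_0(|x_0\cdot e_1-\tau|+|x_0^\perp|)\big).\tag{3.2}$$
Thus $\mathcal M(c)<\infty$. From now on we take $x_0=0$.

**Lemma 3.1.** *Let $c'<c$, let $V$ be a stationary entire solution of $(E_{c'})$, and let $z=U_c^\alpha V^{-\beta}$. Suppose that for every small $\nu$, almost surely, $e^{-\kappa\tau}Z(\tau)\to0$ as $\tau\to-\infty$. Then $\mathcal M(c)\le\mathcal M[V]$, and equality implies $D(U_c,V)=0$ a.e., almost surely.*

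*Proof.* Use (2.5) with $k=\kappa$, together with (3.1). Let $\tau_0\to-\infty$ and $\tau\to+\infty$. This gives
$$\int_{\mathbb R}\!\int e^{-\kappa\tau}\big(\Psi(U_c)+D(U_c,V)\big)\psi\le\int_{\mathbb R}\!\int e^{-\kappa\tau}\,\Psi(V)\,\psi.$$
We take expectations. For a nonnegative stationary field with mean $\Phi(\tau-x_1,x^\perp)$,
$$\int_{\mathbb R}\!\int e^{-\kappa\tau}\,\Phi\,\psi=\int_{\mathbb R\times(\Omega\cap Y^\perp)}\Phi(s,y)\,e^{-\kappa s}\,W(y)\,ds\,dy,\qquad W(y)=\int_Ye^{-\kappa h_1-\nu|h+y|}\,dh.$$
Here $W$ is finite because $\kappa<\nu$ for small $\nu$, and $e^{-\nu|y|}\le W(y)/W(0)\le1$.

Divide by $W(0)$ and let $\nu\to0$. Since $V\le U_{c'}$, (3.2) allows dominated convergence. We obtain
$$\mathcal M(c)+\int_{\mathbb R\times(\Omega\cap Y^\perp)}\mathbb E\,D(U_c,V)\le\mathcal M[V].\qquad∎$$

For $V=U_{c'}$, the hypothesis of the lemma follows from (2.8), since $\kappa\le\nu/8$. Hence $\mathcal M(c)\le\mathcal M(c')$.

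Suppose that equality holds and that $g$ is strictly decreasing. Then $U_c=U_{c'}$, and subtracting the two equations gives $\partial_\tau U_c=0$. By (3.2), $U_c=0$, so $c\ge c^\sharp$. This proves Theorem 1.6. ∎

### 3.3 Uniqueness and long time dynamics

We now prove Theorem 1.7. The point is that Lemma 3.1 applies to *every* stationary forced wave. All waves of one speed are then squeezed between the one-sided limits of a monotone function, a device familiar from statistical mechanics.

Let $V$ be a stationary forced wave of speed $c'$.

*Step 1. A lower bound on the envelope.* We claim that, almost surely, for every $\varepsilon>0$ there is $C$ such that
$$V(\tau,x)\ge C^{-1}e^{-\varepsilon|x|}\qquad\text{for all }\tau\in\mathbb R,\ x\in K_\tau.\tag{3.3}$$

The function $V$ is continuous. It is also positive: a zero would force $V$ to vanish at all earlier stages by the Harnack inequality (5.2), and then at all stages by uniqueness.

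Choose $\delta>0$ with $\mathbb P(V(0,0)\ge\delta)>0$, and let $G=\{h\in Y:V(h_1,h)\ge\delta\}$. By the ergodic theorem (5.3), almost surely $\operatorname{dist}(h,G)=o(|h|)$ as $|h|\to\infty$ in $Y$.

Let $x\in K_\tau$ with $|x|$ large, and put $r=\varepsilon|x|$. Choose $h\in G$ within distance $r/4$ of $x-x^\perp-re_1$. Then
$$r/2\le\tau-h_1\le2r,\qquad|x-h|\le2r.$$
So (5.2) gives $V(\tau,x)\ge\delta e^{-C'r}$, with $C'$ independent of $\varepsilon$. For bounded $|x|$ we use continuity and positivity. Since $\varepsilon$ is arbitrary, (3.3) follows.

*Step 2. The hypothesis of Lemma 3.1.* Let $c>c'$, $U=U_c$ and $\nu\le\min(\nu_0,\nu_1)$. For $\tau_0<0$, let $b$ solve
$$c'\partial_\tau b-\nabla\cdot(A\nabla b)=(a-M_0\mathbf 1_{K_\tau})\,b,\qquad b(\tau_0)=S.$$
By (2.2) and (1.3), $\int b^2(\tau)\psi\le Ce^{-m(\tau-\tau_0)/c'}$. This tends to $0$ as $\tau_0\to-\infty$.

The function $v=V+b$ solves a linear equation of speed $c'$ with a bounded potential $q\ge g(V)-M_0\mathbf 1_{K_\tau}$. Set $\tilde z=U^\alpha v^{-\beta}$. Then $\tilde z(\tau_0)\le U(\tau_0)$. Also, $g(U)>g(V)$ only where $U<V\le v$, and there $\tilde z\le U$. Hence
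$$\big(g(U)-q\big)\tilde z^2\le2MU^2+CV^{-2\beta}\mathbf 1_{K_\tau}.$$

For $\tau\le0$, Lemma 2.1 gives $\int U^2\psi\le Ce^{\nu\tau/2}$. By (3.3) with $2\beta\varepsilon=\nu/4$, and by (2.1),
$$\int_{K_\tau}V^{-2\beta}\psi\le C\int_{K_\tau}e^{-3\nu|x|/4}\le Ce^{\nu\tau/2}.$$
Now (2.5) with $k=\kappa\le\nu/8$ yields
$$e^{-\kappa\tau}\int\tilde z^2(\tau)\psi\le Ce^{(\nu/2-\kappa)\tau}\qquad\text{for }\tau_0\le\tau\le0,$$
where $C$ is random but independent of $\tau_0$. Letting $\tau_0\to-\infty$, Fatou's lemma gives the same bound for $z=U^\alpha V^{-\beta}$. This is the hypothesis of Lemma 3.1.

*Step 3. Uniqueness.* By Lemma 3.1 and $V\le U_{c'}$,
$$\mathcal M(c)\le\mathcal M[V]\le\mathcal M(c')\qquad\text{for all }c>c'.$$
If $\mathcal M$ is right-continuous at $c'$, then $\mathcal M[V]=\mathcal M(c')$. Since $\Psi$ is strictly increasing, $V=U_{c'}$.

*Step 4. Convergence.* Let $c$ be as in the theorem and let $\delta=\inf u_0/S$. Denote by $\overline u^{\tau_0}$ and $\underline u^{\tau_0}$ the solutions of $(E_c)$ starting at stage $\tau_0$ from $S$ and from $\delta U_c(\tau_0)$.

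As $\tau_0\to-\infty$, we have $\overline u^{\tau_0}\downarrow U_c$. By (1.5), $\delta U_c$ is a subsolution, so $\underline u^{\tau_0}$ increases to a stationary entire solution between $\delta U_c$ and $U_c$. This limit is $U_c$, by Step 3 if $c<c^\sharp$ and trivially if $c>c^\sharp$. Both convergences are locally uniform, by Dini's theorem.

The solutions $u_c$ and $U_c$ both lie between $\underline u^0$ and $\overline u^0$. By stationarity, $(\overline u^0-\underline u^0)(\tau,\cdot+\tau e_1)$ has the same law as $(\overline u^{-\tau}-\underline u^{-\tau})(0,\cdot)$. Dominated convergence gives (1.8). ∎

## 4. Further results and applications

### 4.1 Optimality of the results

*The exponent in (1.4).* Take $\Omega=\mathbb R$, $A=1$, $T(x)=x$, $f=-Ms$ and a nonzero compactly supported datum. The heat kernel gives
$$\log\|u_c(\tau)\|_{L^2(\tau,\tau+1)}=-\Big(\frac Mc+\frac c4\Big)\tau+o(\tau).$$
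So any exponent that works in (1.4) is at most $(M/c+c/4)/(M/c'+c'/4)$. This tends to $c'/c$ as $M\to\infty$.

*The symmetry of dispersal.* If a constant wind of velocity $b\,e_1$ is added to (1.1), the species persists if and only if $|c-b|<2\sqrt{-\lambda_0}$. For large $b$ there are two thresholds.

*The exponent $3$.*

**Proposition 4.1.** *Let $r\ge1$ with $r\ne3$. There is a smooth function $a$ on $\mathbb R$, with $a(\pm\infty)=-1$, such that the positive bounded solution $U_c$ of*
$$U''+cU'+a(x)U-U^2=0$$
*exists for small $c$ and $\int U_c^r$ is strictly increasing near $c=0$.*

*Proof.* Let $\phi(x)=\operatorname{sech}x+\frac12\operatorname{sech}(x-\ell)$ and $x_r=\int x\phi^r\big/\int\phi^r$. As $\ell\to\infty$, we have $x_r/\ell\to1/(1+2^r)$. Fix $\ell$ such that $x_r\ne x_3$. Reflecting $\phi$ if necessary, we may assume $x_r<x_3$.

Set $a=\varepsilon\phi-\phi''/\phi$, so that $U_0=\varepsilon\phi$ is a solution for $c=0$. The linearized operator is $-\partial_x^2+\phi''/\phi+\varepsilon\phi$. It is injective, and it is a compact perturbation of $-\partial_x^2+1:W^{2,1}(\mathbb R)\to L^1(\mathbb R)$, so it is invertible.

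The implicit function theorem gives a $C^1$ curve of solutions $c\mapsto U_c\in W^{2,1}(\mathbb R)$. For small $c$ they are positive on a large interval by continuity, and outside it by the maximum principle. The positive bounded solution is unique [BDNZ], [BR].

Write $\partial_cU_c|_{c=0}=U_0w$ and $y=w+(x-x_3)/2$. Differentiating the equation gives
$$-(\phi^2w')'+\varepsilon\phi^3w=\phi\phi',\qquad\text{that is,}\qquad(\phi^2y')'=\varepsilon\phi^3w.$$
Since $\phi w\in W^{1,\infty}$, the function $\phi^2y'$ vanishes at $\pm\infty$. Hence $\int\phi^3w=0$, and so $\int\phi^3y=0$.

We have $\phi\asymp e^{-|x|}$. Integrating the equation for $y$ from the nearer infinity first shows that $y'$ is bounded. Then $\int\phi^3y=0$ gives $|y|\le C(1+|x|)\|y'\|_\infty$. Integrating in the same way once more gives
$$\|y'\|_\infty\le C\varepsilon\,(1+\|y'\|_\infty),$$
with $C$ independent of $\varepsilon$. Thus $|y|\le C\varepsilon(1+|x|)$ for small $\varepsilon$, and
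$$\frac d{dc}\Big|_{c=0}\int U_c^r=r\varepsilon^r\int\phi^rw=r\varepsilon^r\Big(\frac{x_3-x_r}2\int\phi^r+O(\varepsilon)\Big)>0.\qquad∎$$

### 4.2 Comparison with the averaged landscape

The next result gives a checkable condition for $c^\sharp>0$. It says that the classical critical speed of the averaged environment is always a lower bound.

**Proposition 4.2.** *In the setting of Section 1.2.4, let $\Omega=\mathbb R^N$ and $A=I$. Set $\bar a(x)=\mathbb E\,a(0,x)$ and*
$$\bar\lambda_0=\inf\Big\{\int\big(|\nabla\phi|^2-\bar a\phi^2\big):\ \phi\in C_c^\infty(\mathbb R^N),\ \int\phi^2=1\Big\}.$$
*If $\bar\lambda_0<0$, then $c^\sharp\ge2\sqrt{-\bar\lambda_0}$.*

*Proof.* Let $c^2/4<-\bar\lambda_0$, and choose a normalized $\phi$ with $\int(\bar a\phi^2-|\nabla\phi|^2)>c^2/4$. Let $u$ be the solution starting from $S$ at stage $0$, so that $u\ge Se^{-M\tau/c}$. Put $\rho=\phi^2(x-\tau e_1)$ and $P=\nabla\log u$. Testing with $\rho/u$ and completing the square,
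$$c\,\frac d{d\tau}\int\rho\log u=\int\big(\rho\,g(u)+\rho|P|^2+P\cdot(c\rho e_1-\nabla\rho)\big)\ge\int\rho\,g(u)-\int|\nabla\phi|^2-\frac{c^2}4.$$
If $U_c=0$ almost surely, stationarity gives $\mathbb E\int\rho\,g(u)\to\int\bar a\phi^2$. Then $\mathbb E\int\rho\log u\to+\infty$, which contradicts $u\le S$. ∎

### 4.3 Time-periodic environments

Theorem 1.5 also gives a nonlinear counterpart of the theorem of [LLPZ].

**Corollary 4.3.** *Let $\Omega$ be bounded, let $A$ and $f$ be $1$-periodic in $\tau$, and assume (1.5). Then $U_c$ is the maximal periodic solution, and $\int_0^1\!\int\Psi(\tau,x,U_c)$ is nonincreasing in the frequency $c$.*

*Proof.* Take $u_0=S$. By periodicity, $u_c(\cdot+n)\downarrow U_c$, so $U_c$ is periodic. Divide the left side of (1.6) by $\tau=n$ and let $n\to\infty$. ∎

## 5. Appendix

**Weak solutions.** Let $h$ be bounded. A solution of $c\,\partial_\tau u-\nabla\cdot(A\nabla u)=h$ on $[\tau_0,\tau_1]$ is a bounded function with the following two properties:

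- $\chi u\in C([\tau_0,\tau_1];L^2)\cap L^2(\tau_0,\tau_1;\mathcal V)$ for all $\chi\in C_c^\infty(\mathbb R^N)$;
- $c\frac d{d\tau}\int uw+\int A\nabla u\cdot\nabla w=\int hw$ for all $w\in\mathcal V$ with bounded support.

Caccioppoli's inequality bounds $\int_{\tau_0}^{\tau_1}\int_{B_1(x_0)}|\nabla u|^2$ uniformly in $x_0$. Test functions carrying the weight $\psi$ are therefore allowed. Testing with $(u-v)^+\psi$ gives the comparison principle and uniqueness for $(E_c)$. Existence follows from the variational theory for the data $u_0\mathbf 1_{B_n}$ and a monotone limit. Monotone limits of uniformly bounded solutions are again solutions.

**The chain rule in Proposition 2.2.** Since $2\alpha>2$, the function $G(s,s')=s^{2\alpha}s'^{-2\beta}$ is $C^2$ on $[0,\infty)\times(0,\infty)$, and $\nabla G(0,s')=0$. So $G_s(u,v_\varepsilon)\psi$ and $G_{s'}(u,v_\varepsilon)\psi$ belong to $L^2(\tau_0,\tau_1;\mathcal V)$, also in the Dirichlet case. Up to constant factors, these are the test functions that we used.

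The formula for $\frac d{d\tau}\int G(u,v_\varepsilon)\psi$ is classical for the Steklov averages of $u$ and $v_\varepsilon$. These averages converge in $L^2_\tau H^1_x$ with the weight $\psi$, and boundedly a.e. along a subsequence. As $G$ is $C^2$, the time-integrated formula passes to the limit.

**Local estimates** ([AS], [L, Chapter VI]). Let $u\ge0$ solve $c\,\partial_\tau u-\nabla\cdot(A\nabla u)=pu$ with $|p|\le M$. Under (R),
$$\|u(\tau)\|_{L^\infty(\Omega\cap B_{1/2}(x_0))}\le C\sup_{\tau-1\le\sigma\le\tau}\|u(\sigma)\|_{L^2(\Omega\cap B_1(x_0))}.\tag{5.1}$$
If $\Omega=\mathbb R^N$, then $u$ is locally Hölder continuous after the initial stage. If moreover $u$ is entire, then for $\sigma<\tau$
$$u(\sigma,y)\le u(\tau,x)\exp\Big(C\Big(1+\tau-\sigma+\frac{|x-y|^2}{\tau-\sigma}\Big)\Big).\tag{5.2}$$

**The ergodic theorem** ([JKO, Theorem 7.2]). For a bounded random variable $X$, almost surely, for every ball $B\subset Y$,
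$$\frac1{|rB|}\int_{rB}X(\pi_h\omega)\,dh\to\mathbb EX\qquad\text{as }r\to\infty.\tag{5.3}$$
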